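# Lotka–Volterra fronts without a spreading speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-species system with nonlocal diffusion and common free boundaries introduced by Du, Wang and Zhao. For the Fisher–KPP equation and for monostable cooperative systems, the front $h(t)$ has an asymptotic speed that does not depend on the initial data. We show that this fails for competition and predator–prey systems. On an open set of coefficients and kernels, the initial data can place $\liminf h(t)/t$ and $\limsup h(t)/t$ close to any two prescribed values in an arbitrarily wide interval. This happens under weak competition and weak predation, with constant coefficients and smooth, compactly supported, unimodal kernels. A single system can also have arbitrarily many stable propagation regimes with different speeds.

## 1. Introduction

### 1.1 The problem

Du, Wang and Zhao [1] introduced the system

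$$
\begin{cases}
u_t=d_1(J_1*u-u)+u(a_1-b_1u-c_1v), & g(t)<x<h(t),\\
v_t=d_2(J_2*v-v)+v(a_2-b_2v-c_2u), & g(t)<x<h(t),\\
u=v=0, & x\notin(g(t),h(t)),\\
h'=\int_g^h\int_h^\infty [\mu_1J_1(x-y)u(t,x)+\mu_2J_2(x-y)v(t,x)]\,dy\,dx,\\
g'=-\int_g^h\int_{-\infty}^g [\mu_1J_1(x-y)u(t,x)+\mu_2J_2(x-y)v(t,x)]\,dy\,dx,
\end{cases}\tag{1}
$$

with $h(0)=-g(0)=h_0$. All coefficients are positive constants except $c_2\in\mathbb R$. The case $c_2>0$ is competition and $c_2<0$ is predation. The kernels are continuous, bounded, even and nonnegative, with $J_i(0)>0$ and $\int J_i=1$. Initial data $(u_0,v_0)$ are *admissible* if they are continuous, positive inside the initial interval, and zero at its ends.

By [1, Theorem 2.1], there is a unique global solution. It is continuous and nonnegative, with $g,h\in C^1$ and $g'<0<h'$, and

$$
u\le A:=\max\{\|u_0\|_\infty,\ a_1/b_1\},\qquad v\le\max\{\|v_0\|_\infty,\ (a_2+|c_2|A)/b_2\}.\tag{2}
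$$

Two regimes are singled out in [1]:

- *weak competition*: $c_2>0$ and $b_1/c_2>a_1/a_2>c_1/b_2$;
- *weak predation*: $c_2<0$ and $a_1b_1b_2>a_2b_1c_1+a_1c_1|c_2|$.

In both, every solution with $h-g\to\infty$ converges locally uniformly to the constant coexistence state [1, Theorem 1.4]. The basic remaining question is how fast it spreads.

### 1.2 Previously known results

For the one-species Fisher–KPP model of Cao, Du, Li and Li [2], Du, Li and Zhou [3] proved that all spreading solutions have the same speed $\lim h(t)/t$. It is finite exactly when the kernel has a finite first moment, and is then the speed of a unique semi-wave. Du and Ni extended this to monostable cooperative systems with the free boundary conditions of (1) [4], and obtained sharper rates [5].

For non-cooperative systems with a common front, I know only of upper and lower estimates; see Li and Wang [6] for a one-sided predator–prey version of (1). The speed is explicitly left open for a related model in [7]. With local diffusion, the exact speed is known when only the invading competitor has a free boundary [8].

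The known failures of a spreading speed for Fisher–KPP equations come from oscillations built into the medium [9] or into initial data with unbounded support [10, 11]. Neither is present in (1).

### 1.3 New results

A *system* is a choice of the ten coefficients and of two kernels for which

$$\|J_i\|:=\int_{\mathbb R}(1+|x|)\,|J_i(x)|\,dx<\infty .$$

We topologize systems by this norm and by the usual topology on the coefficients. Call an open set of systems *rich* if it contains both a weak competition system and a weak predation system whose kernels are $C^\infty$, compactly supported and nonincreasing in $|x|$.

**Theorem 1 (no spreading speed).** *Let $0<\underline\sigma<\overline\sigma<\infty$ and $\varepsilon>0$. There are $h_0>0$ and a rich open set $\mathcal U$ of systems with the following property. For every system in $\mathcal U$ and all $\underline\sigma\le\sigma'\le\sigma''\le\overline\sigma$, there are even admissible initial data for which $g=-h$ and*

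$$
\Big|\liminf_{t\to\infty}\frac{h(t)}t-\sigma'\Big|<\varepsilon,\qquad
\Big|\limsup_{t\to\infty}\frac{h(t)}t-\sigma''\Big|<\varepsilon .
$$

**Theorem 2 (many stable regimes).** *Let $\mathcal S\subset(0,\infty)$ be finite and $\varepsilon>0$. There are $h_0>0$, a rich open set $\mathcal U$ of systems, and nonempty sets $O_\sigma$ $(\sigma\in\mathcal S)$ of admissible data, open in the supremum norm, such that for every system in $\mathcal U$ and all data in $O_\sigma$,*

$$|h'(t)-\sigma|<\varepsilon\quad\text{for all }t\ge0 .$$

So the spreading speed theorems of [3, 4] do not extend to (1), even in the two regimes where the state behind the front is known to be constant.

Theorem 1 is qualitatively optimal in these regimes, because every spreading solution satisfies $0<\liminf h(t)/t\le\limsup h(t)/t<\infty$. The upper bound follows from (2). The lower bound follows from the scalar comparison in the proof of [1, Proposition 3.10], together with [3]. Theorem 1 shows that the ratio of the two limits can nevertheless be arbitrarily large.

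Our systems have widely separated scales. The data in Theorem 1 are found by shooting, and we do not claim that they are generic.

**Idea of the proof.** Growth is fast and dispersal is rare, so a newly occupied site fills up only after a short delay $T$. The front therefore runs ahead of the populated region by about $Th'$. Immigrants must cross this gap, so the short-range parts of the kernels can make the ratio $u/v$ at a new site depend on the current velocity in any prescribed way (Section 2).

We then arrange that patches of $u$ are deposited only near two special velocities. Each patch grows and causes a burst of the front, which deposits the next patch (Section 3). A nested interval argument, of the kind used for topological horseshoes [12], realizes every sequence of the two burst types (Section 4).

Multiplying all coefficients by a positive constant rescales time and preserves both regimes. We therefore assume that all prescribed speeds exceed $1$.

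## 2. Reduction to a prescribed front law

Fix the following objects:

- numbers $R\ge2$ and $M_0>0$;
- a nonincreasing function $J:[0,\infty)\to[0,\infty)$ that is positive on $[0,R]$ and zero beyond $R$, with tail $K(z)=\int_z^\infty J$;
- a nonnegative function $H\in C_c^\infty((0,\infty))$.

Take $h_0=R/2+1$ and translate space so that the initial interval is $[-R-2,0]$. Thus $h(0)=0$.

A *profile* is a continuous function $\psi:[-R-1,0]\to[0,M_0]$. For large $a$, admissible data are *$(\psi,a)$-prepared* if $u_0<a^2$ and $v_0<2$ everywhere, and

$$|u_0-\psi|<1/a,\qquad |v_0-1|<1/a\qquad\text{on }[-R-1,-a^{-3}].$$

Such data form a nonempty open set of admissible data.

For a solution of (1), define the entry time $\tau(x)$ by $h(\tau(x))=x$ for $x\ge0$, and $\tau(x)=0$ for $x<0$. The *age* of $x$ at time $t$ is $t-\tau(x)$. Define

$$
\Sigma(t)=\int_{h-R}^hJ(h-x)u(t,x)\,dx,\qquad
U(h(t))=H(h'(t))\Sigma(t),\qquad U(x)=\psi(x)\ \ (x<0),
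$$

where $h=h(t)$. With the model density $\rho(t,x)=U(x)e^{t-\tau(x)}$, put

$$
F(t)=\int_{h-R}^hK(h-x)\rho\,dx,\qquad S(t)=\int_{h-R}^hJ(h-x)\rho\,dx,\qquad c(t)=1+F(t).
$$

Let $n=h'H(h')\Sigma$ be the rate at which model mass is deposited. Differentiation gives the exact identity

$$c'=c-1+K(0)n-h'S.\tag{3}$$

**Theorem 3 (reduction).** *For every $\eta\in(0,1/4]$ there are a large number $a$ and a rich open set $\mathcal U$ such that, for all systems in $\mathcal U$, all profiles $\psi$ and all $(\psi,a)$-prepared data,*

$$|h'(t)-c(t)|\le\eta,\qquad|\Sigma(t)-S(t)|\le\eta\qquad\text{for all }t\ge0.\tag{4}$$

### Step 1. Choice of the systems

Choose $b\ge1$ with $\operatorname{supp}H\subset(0,b)$, and set

$$m_*=e^{2R}(R+2)\big(M_0+b/K(1)\big),\qquad \beta=3+(J(0)+K(0))m_* .$$

Choose $\gamma\in(0,1)$ such that

$$(J(0)+K(0))Re^{2R}\beta\gamma\le\eta/2.\tag{5}$$

Put $V_*=\max\{M_0,(\beta+1)\max(H+\gamma)\}$. On $[0,\infty)$ define

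$$q=\frac1{H+\gamma},\qquad B(\xi)=\|q''\|_\infty(b-\xi)_+^2,\qquad Q=B+q .$$

Both $B$ and $Q$ are $C^1$, convex and constant on $[b,\infty)$. Hence they are nonincreasing.

For small $T>0$ and $z\ge0$, let

$$
k_1(z)=-T^{-1}B'(z/T),\qquad k_2(z)=-T^{-1}Q'(z/T),
$$

$$
j_1=k_1+J,\qquad j_2=k_2+\gamma^{-1}\mathbf 1_{[0,1]} .
$$

These functions are nonnegative and nonincreasing, and $k_1,k_2$ vanish beyond $bT$. Extend $j_1,j_2$ evenly. For $0\le L\le1$,

$$\int_L^\infty k_1=B(L/T),\qquad\int_L^\infty j_2=Q(L/T)-L/\gamma .\tag{6}$$

For large $a$, put $\delta=e^{-aT}$ and $\theta=a^{-1/2}$. Let $\mathcal U$ be the open set defined by

$$
\|\delta^{-1}d_iJ_i-j_i\|<a^{-3},\qquad \|\mu_1J_1-j_1\|<a^{-3},\qquad\|\mu_2J_2-2\gamma j_2\|<a^{-3},
$$

$$
|a_1-a-1|,\ |c_1-a|,\ |a_2-a|,\ |b_2-a|<\frac1a,\qquad \frac1a<b_1<\frac2a,\qquad|c_2|<\frac3a .
$$

This set is rich. Indeed, approximate $j_i$ in $\|\cdot\|$ by even functions $\tilde j_i\in C_c^\infty$ that are nonincreasing in $|x|$. Normalize them to obtain $J_i$, and choose $d_i,\mu_i$ accordingly. Take $a_1=a+1$, $c_1=a_2=b_2=a$ and $b_1=3/(2a)$. Since $a_1b_2>a_2c_1$, a sufficiently small $c_2>0$ gives weak competition, and a sufficiently small $c_2<0$ gives weak predation.

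We choose $T$ small and then $a$ large. In this section, $C$ and the constants in $O(\cdot)$ are independent of $T$ and $a$, while $o(1)$ refers to $a\to\infty$ with $T$ fixed. All estimates are uniform over $\mathcal U$, the data, space and time. Terms $o(1)$ may be absorbed into $O(T)$.

By (2), $u\le2a^2$ and $v\le8$ everywhere. Let

$$W(t)=[h(t)-R-1,\,h(t)]\setminus(-a^{-3},0).$$

The omitted interval carries mass $O(1/a)$. Assume that on some interval $[0,t_*]$,

$$
\tfrac12\le h'\le\beta,\qquad\Sigma\le\beta,\qquad\int_{h-1}^hv\,dx\ge\tfrac12,\qquad u\le(V_*+2)e^{2R+2}\ \text{ on }W(t).\tag{7}
$$

These inequalities are strict at $t=0$. In particular, $\int_0^\infty zk_i\,dz=O(T)$ gives $h'(0)=1+F(0)+O(T)$. We will prove (4) on $[0,t_*]$ and show that the inequalities in (7) are strict there. By continuity, this proves the theorem.

### Step 2. Dynamics at one site

Points of $W(t)$ have age at most $2R+2$. At such points,

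$$
u_t=\delta G_1+u\,[a(1-v)+1+r_1],\qquad v_t=\delta G_2+v\,[a(1-v)+r_2],\qquad |r_i|\le C/a,
$$

where

$$G_1=\delta^{-1}d_1J_1*u=j_1*u+O(1/a),\qquad G_2=\delta^{-1}d_2J_2*v=j_2*v+O(1/a).$$

We always have $0\le G_1\le Ca^2$ and $0\le G_2\le C$. A point $x\ge0$ of age at most $\theta$ lies in $[h-1,h]$, so there (7) gives $G_1\le C$ and $G_2\ge1/4$.

We have $v_t<0$ when $v=1+1/a$, and $v_t>0$ when $v=1-1/a$. Hence $v\le1+1/a$ on $W(t)$.

For $x<0$ in $W(t)$, it follows that $|v-1|\le1/a$. Also

$$(u/v)_t=(1+O(1/a))\,u/v+O(\delta a^2),$$

so $u=\psi(x)e^t+o(1)$. Put $V(x)=\psi(x)$ for $x<0$.

Now let $x\ge0$ and use its age $s$ as the time variable. Both densities start from zero. Therefore $v\le C\delta e^{as}/a$, and $u\le C\delta e^{as}$ for $s\le\theta$.

Put $E(s)=\exp\int_0^sa(1-v)$. Then $E(s)=(1+o(1))e^{as}$ for $s\le\theta$. Since $a(1-v)\ge-1$, we have $E(s)\ge e^{\sqrt a}/C$ for $s\ge\theta$. Variation of constants gives

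$$
u=(1+o(1))\,\delta E(s)e^s\int_0^s\frac{G_1e^{-s'}}{E}\,ds',\qquad
v=(1+o(1))\,\delta E(s)\int_0^s\frac{G_2}{E}\,ds' .
$$

The parts of these integrals with $s'>\theta$ are $O(a^2e^{-\sqrt a})$. When $\tau(x)+\theta\le t_*$, define

$$\overline G_i=\int_0^\theta G_i\,ae^{-as'}ds',\qquad V(x)=\overline G_1/\overline G_2 .$$

Then $\overline G_2\ge1/5$, $0\le V\le C$, and

$$u=v\,e^s\,(V(x)+o(1))\qquad\text{for }s\ge\theta.\tag{8}$$

These bounds show that $u,v=o(1)$ for $s\le T-\theta$.

At age $\theta$ we have $v\ge\delta e^{a\theta}/(Ca)$. Integrating $(1/v)_t\le a-(a-C/a)/v$ from that age gives

$$1/v\le1+o(1)+Ca\,e^{a(T-s)}.$$

Thus $v=1+o(1)$ for $s\ge T+\theta$.

The points $x\ge0$ whose age is within $\theta$ of $T$ occupy length at most $2\beta\theta$. So, with $L(t)=h(t)-h((t-T)_+)\le\beta T$,

$$
\int_{h-R-1}^h\Big(\big|v-\mathbf 1_{\{x<h-L\}}\big|+\big|u-Ve^{t-\tau}\mathbf 1_{\{x<h-L\}}\big|\Big)dx=o(1).\tag{9}
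$$

### Step 3. Identification of $V$

In the free boundary condition, the kernels $k_i$ contribute $O(T)$. By (9), the remaining flux of $v$ is

$$2\int_L^1(1-z)\,dz+o(1)=1+O(T).$$

Hence

$$h'(t)=1+\int_{h-R}^hK(h-x)u\,dx+O(T).\tag{10}$$

The functions $J,K$ are bounded and monotone, $V$ is bounded, and $h$ and $h-L$ are $\beta$-Lipschitz. So (9) and (10) give

$$|h'(t)-h'(t')|+|\Sigma(t)-\Sigma(t')|\le CT\qquad\text{if }|t-t'|\le2bT.\tag{11}$$

Let $t\le t_*-\theta$. For fixed $T$ the kernels $j_i$ are bounded, so by (9) the functions $G_i(\cdot,h(t))$ vary by $o(1)$ on $[t,t+\theta]$. Thus $\overline G_i=G_i(t,h(t))+o(1)$. Writing $\xi=L(t)/T$, we obtain from (6) and (9)

$$Q(\xi)\,V(h(t))=\int_{L(t)}^\infty k_1(z)V(h(t)-z)\,dz+\Sigma(t)+O(T).\tag{12}$$

Here we used that points within distance $bT$ of the front have age at most $2bT$.

The integral in (12) involves $V$ only to the left of $h((t-T)_+)$. If $V\le V_*$ there, then

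$$Q(\xi)V(h(t))\le B(\xi)V_*+\beta+CT\le Q(\xi)V_*,$$

because $qV_*\ge\beta+1$. Induction in time steps of length $T$ gives $V\le V_*$ wherever $V$ is defined.

Next put $D(t)=V(h(t))-\Sigma(t)/q(h'(t))$. For $t>2bT$, (11) gives $\xi=h'(t)+O(T)$. Subtract $Q(\xi)\Sigma(t)/q(h'(t))$ from both sides of (12). Using $Q=B+q$, (6) and (11), we get

$$Q(\xi)D(t)=\int_{L(t)}^\infty k_1(z)\,D\big(\tau(h(t)-z)\big)\,dz+O(T).$$

Choose $\kappa\in(0,1)$ with $B/Q\le\kappa$, independently of $T$ and $a$. Then

$$|D(t)|\le\kappa\sup_{[t-2bT,\,t]}|D|+CT.$$

Since $|D|\le C$, iteration gives $|D(t)|\le C\kappa^{t/(2bT)}+CT$. In particular, the integral of $|D|$ over any time interval of length at most $2R$ is $O(T)$.

We have $V-U=D+\gamma\Sigma$ at $x=h(t)$, and $V=U$ for $x<0$. Also $U\le C$, and the strip $[h-L,h]$ has length $O(T)$. Therefore (9) implies

$$\int_{h-R}^h|u-\rho|\,dx\le Re^{2R}\beta\gamma+CT .$$

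Together with (5) and (10), this proves (4) on $[0,t_*]$ for small $T$.

### Step 4. Closing the bootstrap

By (4), $h'\ge3/4$. If $U(h(t))>0$, then $h'(t)<b$. Hence $F(t)\le b$, and so

$$\int_{h(t)-1}^{h(t)}U\,dx\le b/K(1).$$

Given an interval of length at most $1$ in $[0,h(t_*)]$, apply this at points approaching the supremum of $\{U>0\}$ in that interval. It follows that $U$ has integral at most $b/K(1)$ over the interval. Consequently $\int_{h-R}^h\rho\le m_*$, and (4) gives $h'<\beta$ and $\Sigma<\beta$.

By (9), $\int_{h-1}^hv=1+O(T)>1/2$. Finally, Step 2 and $V\le V_*$ give $u\le(V_*+1)e^{2R+2}$ on $W(t)$. All inequalities in (7) are strict, and Theorem 3 follows. ∎

## 3. One burst of the front

Fix $0<\underline p<\overline p<1/(1+e)$. In Sections 3 and 4, constants depend only on these two numbers, and $R$ is large.

Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Apply Theorem 3 with

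$$
J=\mathbf 1_{[0,R]},\qquad M_0=1,\qquad\eta=e^{-5R},\qquad
H(\xi)=R^{-2}\sum_{p\in\{\underline p,\overline p\}}\chi\Big(\frac{\xi-pR}\eta\Big).
$$

Then $K(z)=(R-z)_+$. Call $\underline pR$ and $\overline pR$ the *levels*. By (4), $n=0$ unless $c$ is within $3\eta$ of a level, and $H(h')=R^{-2}$ when $c$ equals a level.

Fix $M_1\ge2$ with $M_1e^{-M_1}\le\underline p/4$. Set $C_1=2(M_1+3)/\underline p$ and $C_0=3C_1$.

**Definition.** A solution *carries a patch at time $t_0$* if $U=U^\sharp+U^\flat$ on $[h(t_0)-R,h(t_0)]$, with both parts nonnegative, and the following hold.

1. $U^\sharp$ is supported in an interval of length at most $C_0$. The density $U^\sharp e^{t_0-\tau}$ has mass $m\in(0,1/R]$ and centre of mass $X$, with
$$w_0:=X+R-h(t_0)\ge R/2.$$
2. $\int_{h(t_0)-R/2}^{h(t_0)}U^\flat\le\eta$ and $\int_{h(t_0)-R}^{h(t_0)}U^\flat\le2\eta$.

Define the *strength* $P$, the *end time* $t_1$ and the *output* $N$ of the patch by

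$$P=\frac{w_0+\log m}{eR},\qquad h(t_1)=X+R+C_0,\qquad N=\int_{t_0}^{t_1}n\,dt=\int_{h(t_0)}^{h(t_1)}U\,dx .$$

Note that $P\le1/e$.

**Lemma 4.** *Suppose a solution carries a patch at $t_0$, with $|P-p|\le R^{-1/2}$ for some $p\in\{\underline p,\overline p\}$. Define $\hat t$ by $me^{\hat t-t_0}=1-1/(pR)$.*

*(i) If $P=p-R^{-1/2}$, then $N\le\eta$.*

*(ii) If $N\le e^{-\sqrt R}$, then $c(\hat t)=RP+O(1)$ and $c(\hat t)\ne pR$.*

*(iii) If $e^{-R}\le N\le e^{-\sqrt R}$, then the solution carries a patch at $t_1$, whose quantities $w_0^+$ and $P^+$ satisfy*

$$w_0^+=R(1-P)+O(1),\qquad P^+=\frac{1-P+R^{-1}\log N}{e}+O\Big(\frac{\log R}R\Big).$$

*Moreover, $t_1-t_0=w_0-eRP+O(\log R)$.*

**Proof.** Put $M(t)=me^{t-t_0}$ and $w(t)=X+R-h(t)$. Let $F^\sharp,S^\sharp$ be the contributions of $U^\sharp$ to $F,S$. Let $t^\dagger$ be the last time in $[t_0,t_1]$ for which $\int_{t_0}^{t^\dagger}n\le e^{-\sqrt R}$.

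*Only the patch matters.* The part $U^\flat$ contributes at most $2\eta e^{2R}=2e^{-3R}$ to $S$, and at most $R$ times this to $F$. Until new mass is deposited, $c\le2+RM$. So nothing is deposited before the time $t_a$ at which $M=\underline p/2$.

For $t\ge t_a$,

$$-w'=h'\ge\tfrac34+\tfrac12\underline p\,(w-C_0)_+ .$$

Since $w\le R$ and $w(t_1)=-C_0$, it follows that

$$t_1\le t_a+C\log R.\tag{13}$$

Newly deposited mass therefore grows by a factor at most $R^C$ before time $t_1$. Hence, on $[t_0,t^\dagger]$,

$$S=S^\sharp+O(R^{-10}),\qquad c=1+F^\sharp+O(R^{-10}).\tag{14}$$

The next three parts of the proof concern only times in $[t_0,t^\dagger]$.

*The burst.* While $w\ge C_0$, the whole patch is within distance $R$ of the front. Then $S^\sharp=M$ and $F^\sharp=Mw$. By (4) and (14),

$$(we^M)'=-e^M\big(1+O(R^{-10})\big).$$

For $M\le M_1$ we have $\int_{t_0}^te^M=\log(M/m)+O(1)=O(R)$. Also $w_0e^m=w_0+O(1)$. Therefore

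$$w=e^{-M}\big(eRP-\log M+O(1)\big),\qquad c=RP\,Me^{1-M}+O(1).\tag{15}$$

In particular, $w$ stays far above $C_0$, so (15) holds as long as $M\le M_1$. In this range, (3), (4) and (14) give

$$c'=c(1-M)-1+Rn+O(R^{-8}),\qquad Rn=cM\,RH(h')+O(R^{-8}).\tag{16}$$

*After the burst.* When $M=M_1$, (15) gives $F^\sharp\le\underline pR/4+O(1)$ and $w\le\underline pR/8+O(1)$. From then on, $K(h-x)\le\underline pR/3$ throughout the patch, so $F^\sharp\le(\underline pR/3)S^\sharp$. Since $h'\ge F^\sharp$,

$$(F^\sharp)'=F^\sharp-h'S^\sharp\le(\underline pR/3-F^\sharp)S^\sharp .$$

Thus $F^\sharp\le\underline pR/3$ persists, and $n=0$ when $M\ge M_1$.

*Deposits away from the peak.* Let

$$I=\{t:\ |M(t)-1|\le C_1/R\}.$$

This interval has length at most $3C_1/R$ and contains $\hat t$. By (15),

$$c=RP+O(1),\qquad w=RP+O(1),\qquad h'\le R\qquad\text{on }I\cap[t_0,t^\dagger].\tag{17}$$

Suppose $t\notin I$, $M\le M_1$, and $c$ is within $3\eta$ of a level. Then $|c(1-M)|\ge M_1+3$, whereas $0\le cM\,RH(h')\le M_1$. By (16), $|c'|\ge1$ and $c'$ has the sign of $1-M$.

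So $c$ spends time at most $6\eta$ within $3\eta$ of each level before $I$, and likewise after $I$. Since $n\le C/R$,

$$\int_{[t_0,t^\dagger]\setminus I}n\,dt\le C\eta/R\le\eta.\tag{18}$$

*Proof of (i).* By (17), $c=pR-\sqrt R+O(1)$ on $I\cap[t_0,t^\dagger]$, so $n=0$ there. By (18), the total deposit up to $t^\dagger$ is at most $\eta<e^{-\sqrt R}$. Hence $t^\dagger=t_1$ and $N\le\eta$.

*Proof of (ii).* Now $t^\dagger=t_1$, and (15) shows that $I\subset[t_0,t_1]$. The first assertion follows from (17).

Suppose that $c(\hat t)=\ell:=pR$. Consider the times $t=\hat t+s$ with $0\le s\le1/(2R)$. They lie in $I$, and $M=(1-1/\ell)e^s$. Whenever $c=\ell$ at such a time, (16) gives

$$c'=(\ell-1)\big(1-e^s(1-1/R)\big)+O(R^{-8})>0 .$$

Thus $c\ge\ell$ at all these times.

On $I$ we have $c'=O(1)$ and $1-M=O(1/R)$. Hence $c-\ell=O(1/R)$, and (16) becomes

$$c'=-(\ell-1)(e^s-1)+Rn+O(R^{-2}).$$

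Integrating over $0\le s\le1/(2R)$ gives

$$0\le-\frac{\ell-1}{8R^2}+RN+O(R^{-3}).$$

So $N\ge p/(9R^2)$, which contradicts $N\le e^{-\sqrt R}$.

*Proof of (iii).* Again $t^\dagger=t_1$. Take the restriction of $U$ to $h(I)$ as the new patch. By (17), $h(I)$ has length at most $C_0$, and the new centre is $X^+=X+R-RP+O(1)$. Hence

$$w_0^+=X^++R-h(t_1)=R(1-P)+O(1)\ge R/2 .$$

By (18), $\int_{h(I)}U\in[N-\eta,N]\subset[N/2,N]$. By (13), the new mass satisfies $\log m^+=\log N+O(\log R)$. This gives $m^+\le1/R$ and the formula for $P^+$.

The old patch lies to the left of $h(t_1)-R=X+C_0$. Also $h(t_1)-h(t_0)=w_0+C_0\ge R/2$. So condition 2 at $t_1$ follows from (18) and the first inequality in condition 2 at $t_0$.

Finally, $t_1\ge t_a$ and (13) give

$$t_1-t_0=-\log m+O(\log R)=w_0-eRP+O(\log R).\qquad∎$$

## 4. Proof of Theorem 1

We first need continuous dependence on the data.

**Lemma 5.** *Fix a system and a uniformly bounded family of admissible data on a fixed interval, depending continuously on a parameter $\lambda$ in the supremum norm. Then $h$, $h'$ and $\Sigma$ are continuous in $(t,\lambda)$.*

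**Proof.** For two solutions, put

$$\Delta=\|u-\tilde u\|_{L^1}+\|v-\tilde v\|_{L^1}+|h-\tilde h|+|g-\tilde g|.$$

With $K_i(z)=\int_z^\infty J_i$ for $z\in\mathbb R$, we have

$$h'=\int_{\mathbb R}[\mu_1K_1(h-x)u+\mu_2K_2(h-x)v]\,dx.$$

Here $0\le K_i\le1$ and $\int_{\mathbb R}|K_i(h-x)-K_i(\tilde h-x)|\,dx=|h-\tilde h|$. By (2), $|h'-\tilde h'|\le C'\Delta$, where $C'$ depends on the system and the bound for the data. Similar bounds hold for $g'$ and $\Sigma$.

For each $x\in\mathbb R$ and almost every $t$,

$$u_t=d_1\mathbf 1_{(g,h)}J_1*u-d_1u+u(a_1-b_1u-c_1v),$$

and similarly for $v$. Subtracting and integrating gives $\Delta(t)\le\Delta(0)+C'\int_0^t\Delta$. Gronwall's inequality finishes the proof. ∎

Fix any system in the set $\mathcal U$ of Section 3.

**Proposition 6.** *For every sequence $(p_j)_{j\ge0}$ in $\{\underline p,\overline p\}$, there are symmetric admissible data and times $0=t_0<t_1<\cdots$, with $t_1,h(t_1)=O(R)$, such that for all $j\ge1$,*

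$$
\begin{aligned}
t_{j+1}-t_j&=R(1-p_{j-1}-ep_j)+O(\sqrt R),\\
h(t_{j+1})-h(t_j)&=R(1-p_{j-1})+O(\sqrt R).
\end{aligned}\tag{19}
$$

**Proof.** Fix a continuous $\varphi\ge0$ on $\mathbb R$, supported in $[-1,0]$, with integral $1$. Put $\psi_\lambda=e^{-\lambda R}\varphi$ for $\lambda\in[R^{-1/2},1]$.

Let $\zeta:[-R-2,0]\to[0,1]$ be continuous and symmetric about the midpoint. Require it to vanish only at the ends and to equal $1$ at distance at least $a^{-3}$ from them. The data

$$u_0^\lambda(x)=\zeta(x)\Big(\psi_\lambda(x)+\psi_\lambda(-R-2-x)+\frac1{2a}\Big),\qquad v_0^\lambda=\zeta$$

are symmetric and $(\psi_\lambda,a)$-prepared. By Lemma 5, $n$ and $c$ are continuous in $(t,\lambda)$.

We repeatedly use an elementary fact. If the range of a continuous function on a compact interval contains a compact interval $Y$, then some compact subinterval is mapped exactly onto $Y$.

Write $Y_j=[p_j-R^{-1/2},p_j+R^{-1/2}]$. We construct nested compact parameter intervals $\Lambda_j$ with the following property:

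> For $\lambda\in\Lambda_j$, the solution carries a patch at a time $t_j$. The time, mass and centre of this patch are continuous in $\lambda$, and its strength $P_j$ maps $\Lambda_j$ onto $Y_j$.

At $t_0=0$, take $U^\sharp=\psi_\lambda$ and $U^\flat=0$. The strength is $(1-\lambda)/e+O(1/R)$, whose range contains $Y_0$. This gives $\Lambda_0$.

Given $\Lambda_j$, let $t_{j+1}$ and $N$ be the end time and output of the patch. They are continuous on $\Lambda_j$, and so is $c(\hat t)$. By Lemma 4(i), $N\le\eta<e^{-R}$ somewhere on $\Lambda_j$.

We claim that $N>e^{-\sqrt R}$ somewhere on $\Lambda_j$. Otherwise Lemma 4(ii) applies throughout $\Lambda_j$. Since $P_j$ takes both values $p_j\pm R^{-1/2}$, the function $c(\hat t)=RP_j+O(1)$ takes values on both sides of $p_jR$. It therefore equals $p_jR$ somewhere, which Lemma 4(ii) forbids.

So $N$ maps a compact subinterval of $\Lambda_j$ onto $[e^{-R},e^{-\sqrt R}]$. On this subinterval, Lemma 4(iii) provides a patch at $t_{j+1}$. Its mass and centre are continuous in $\lambda$, because $n$, $h$ and the endpoints of the peak interval $I$ are.

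Where $N=e^{-R}$, the new strength is $-p_j/e+O(R^{-1/2})<0$. Where $N=e^{-\sqrt R}$, it is

$$\frac{1-p_j}e+O(R^{-1/2})>\frac1{1+e}.$$

Its range therefore contains $Y_{j+1}$, and we obtain $\Lambda_{j+1}$.

Choose $\lambda\in\bigcap_j\Lambda_j$. For $j\ge1$, the $j$th patch has $w_0=R(1-p_{j-1})+O(\sqrt R)$. Since $h(t_{j+1})-h(t_j)=w_0+C_0$, the assertions follow from Lemma 4(iii). ∎

**Proof of Theorem 1.** The function

$$\Phi(p)=\frac{1-p}{1-(1+e)p}$$

is an increasing bijection from $(0,1/(1+e))$ onto $(1,\infty)$. Take $\underline p=\Phi^{-1}(\underline\sigma)$ and $\overline p=\Phi^{-1}(\overline\sigma)$.

For a sequence as in Proposition 6, write $\pi_k=k^{-1}\sum_{j<k}p_j$. Summing (19) gives

$$t_k=kR\big(1-(1+e)\pi_k\big)+O(k\sqrt R+R),\qquad h(t_k)=kR(1-\pi_k)+O(k\sqrt R+R).$$

Consequently, for large $k$,

$$\frac{h(t)}t=\Phi(\pi_k)+O(R^{-1/2}+k^{-1})\qquad\text{for }t_k\le t\le t_{k+1}.$$

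The constants depend only on $\underline p$ and $\overline p$. Fix $R$ so large that the $O(R^{-1/2})$ term is smaller than $\varepsilon$.

Given $\sigma'\le\sigma''$ in $[\underline\sigma,\overline\sigma]$, choose the sequence so that

$$\liminf_{k\to\infty}\pi_k=\Phi^{-1}(\sigma'),\qquad\limsup_{k\to\infty}\pi_k=\Phi^{-1}(\sigma'').$$

For example, use blocks of rapidly increasing length in which the two symbols are evenly interspersed, with block averages approaching these two values alternately. The corresponding solution has the required lower and upper speeds. By uniqueness it is symmetric, so $g=-h$ in the original coordinates. ∎

## 5. Proof of Theorem 2

Choose $0<r<\min\{\varepsilon,1\}/2$ and $\sigma_0>1$ so that the intervals $[\sigma-2r,\sigma+2r]$, $\sigma\in\mathcal S$, are disjoint and lie in $[\sigma_0,\infty)$. Take $H\in C_c^\infty((0,\infty))$ with $0\le H\le1$ and $H=1-1/\sigma$ on the interval around $\sigma$.

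Apply Theorem 3 with $J(z)=e^{-z}\mathbf 1_{[0,R]}(z)$, with $\eta=1/R$, and with $M_0$ bounding the profiles

$$\psi_\sigma(x)=(1-1/\sigma)(\sigma-1)e^{-x/\sigma}.$$

Let $O_\sigma$ be the set of $(\psi_\sigma,a)$-prepared data. In this section, $o(1)$ refers to $R\to\infty$, uniformly in time, over $\mathcal U$ and over $O_\sigma$.

Since $K=J-e^{-R}$ on $[0,R]$, direct integration gives $c(0)=\sigma+o(1)$ and $S(0)=\sigma-1+o(1)$.

Consider the maximal time interval on which $|c-\sigma|\le r$ and $S\le\sigma$. There (4) gives $|h'-\sigma|\le2r$. Thus $h'\ge\sigma_0$ and $H(h')=1-1/\sigma$. For both new and initial sites,

$$\rho(t,h(t)-z)\le(\sigma+1)e^{z/\sigma_0}\qquad(0\le z\le R).$$

Hence

$$S-F=e^{-R}\int_{h-R}^h\rho\,dx=o(1).$$

In particular, $S=c-1+o(1)<\sigma$. By (3) and (4),

$$c'=(c-1)(1-c/\sigma)+o(1).$$

For large $R$, this is positive at $c=\sigma-r$ and negative at $c=\sigma+r$. So the maximal interval is $[0,\infty)$, and $|h'(t)-\sigma|\le2r<\varepsilon$ for all $t\ge0$. ∎
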